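\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
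\DeclareMathOperator{\id}{id}

\title[Amenability and bounded cohomology in a single degree]{Amenable actions, amenable extensions and bounded cohomology in a single degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An action of a countable discrete group on a compact space $X$ is shown to be topologically amenable as soon as bounded cohomology vanishes in one positive degree for one fixed module, the bidual of the equivariant stabilisation of $C(X)$. The same criterion holds for actions on arbitrary $C^*$-algebras and von Neumann algebras. It is a special case of a relative theorem, in which amenability of an extension is detected by injectivity in one degree. As applications we characterise exactness by one cohomology group, and we prove that a subgroup is co-amenable precisely when every uniformly bounded representation which is unitary on the subgroup is unitarisable.
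\end{abstract}

\maketitle

\section{Introduction}

An action of a countable discrete group $G$ on a von Neumann algebra $N$ is amenable if there is an equivariant conditional expectation from $\ell^\infty(G,N)$, with the diagonal action, onto the constant functions. For $N=\C$ such an expectation is an invariant mean. Anantharaman-Delaroche showed that an action on $N$ is amenable if and only if its restriction to the centre $Z(N)$ is, and that for a compact $G$-space $X$ and $N=C(X)^{**}$ one recovers topological amenability \cite{AD1,AD2}. An action on a $C^*$-algebra $A$ is called amenable if the action on $A^{**}$ is.

Johnson \cite{Johnson} characterised amenable groups by the vanishing of bounded cohomology with dual coefficients. Brodzki, Niblo, Nowak and Wright \cite{BNNW}, and independently Monod \cite{Monod}, extended this to actions on compact spaces. By \cite[Theorem B]{BNNW}, the action on $X$ is amenable if and only if $H^n_b(G,\mathcal E^*)=0$ for all $n\geq1$ and all $\ell^1$-geometric $G$-$C(X)$-modules $\mathcal E$. In the relative setting, Monod and Popa \cite{MP} characterised co-amenable subgroups by injectivity of restriction for all dual coefficients. Each of these proofs recovers a mean from degree one, using a module designed for that purpose.

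For groups there are two recent advances. Monod and Zhou \cite{MZ} proved that a non-amenable group has non-zero bounded cohomology in every degree, for suitable dual coefficients. The solution of Dixmier's problem by OpenAI \cite{Dixmier} shows that $H^1_b(G,B(\cH_G))\neq0$ for every countable non-amenable group. Here $\cH_G=\ell^2(G)\otimes\ell^2$, and $G$ acts on $B(\cH_G)$ by conjugation with the left regular representation $\lambda$ on the first factor.

We show that coefficients of this last kind detect amenability in every degree, for all actions, and also in the relative setting. If $\alpha$ is an action of $G$ on $N$, we define the \emph{stabilisation} of $N$ to be
\[
N^s=N\vt B(\cH_G),\qquad\text{with the action }\alpha\otimes\Ad\lambda .
\]
By a \emph{central inclusion} we mean a unital equivariant inclusion $N\subseteq\wt N$ of $G$-von Neumann algebras such that $Z(N)\subseteq Z(\wt N)$. We call it \emph{centrally amenable} if there is an equivariant conditional expectation $Z(\wt N)\to Z(N)$. Conditional expectations are never required to be normal.

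\begin{thmA}
Let $G$ be a countable discrete group and let $N\subseteq\wt N$ be a central inclusion which is not centrally amenable. For every $n\geq1$ there is a linear map $a\mapsto[\omega_a]$ from $\ell^\infty$ to the kernel of $H^n_b(G,N^s)\to H^n_b(G,\wt N^s)$ such that
\[
\frac1{n!}\limsup_K|a_K|\leq\|[\omega_a]\|\leq7\cdot6^n\limsup_K|a_K|.
\]
The kernel also contains a non-zero class of seminorm zero.
\end{thmA}

An equivariant conditional expectation $\wt N\to N$ makes the map in Theorem A injective. So for abelian algebras, that is, for extensions of non-singular actions, amenability of the extension is \emph{equivalent} to injectivity in any one positive degree. For example, a compact $G$-space $X$ has an invariant probability measure if and only if $H^n_b(G,\C^s)\to H^n_b(G,(C(X)^{**})^s)$ is injective. The inclusion $N\subseteq\ell^\infty(G,N)$ gives the characterisation of amenable actions.

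\begin{thmB}
Let a countable discrete group $G$ act on a von Neumann algebra $N$, and fix $n\geq1$. The following are equivalent.
\begin{enumerate}
\item The action is amenable.
\item $H^n_b(G,N^s)=0$.
\item The seminorm of $H^n_b(G,N^s)$ is identically zero.
\item The seminorm of $H^n_b(G,N^s)$ is a norm.
\end{enumerate}
In particular, an action on a compact Hausdorff space $X$ is topologically amenable if and only if $H^n_b(G,C(X,\cK(\cH_G))^{**})=0$.
\end{thmB}

Here $\cK$ denotes the compact operators. The module $C(X,\cK(\cH_G))^*$ is $\ell^1$-geometric, so this is one of the cohomology groups appearing in \cite[Theorem B]{BNNW}. The module does not depend on $n$. For a $G$-$C^*$-algebra $A$ the corresponding module is $(A\otimes\cK(\cH_G))^{**}$. For the Stone--\v Cech compactification $\beta G$ we can dispense with the action on the fibre, which gives a new answer to the question of Higson treated in \cite{BNNW}.

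\begin{corC}
Let a countable discrete group $G$ act on $\ell^\infty(G,\cK(\ell^2))$ by translation of the variable, and fix $n\geq1$. Then $G$ is exact if and only if $H^n_b(G,\ell^\infty(G,\cK(\ell^2))^{**})=0$.
\end{corC}

Coset spaces give a relative form of the theorem of \cite{Dixmier}, which is the equivalence of (1) and (3) below for the trivial subgroup.

\begin{corD}
Let $H$ be a subgroup of a countable discrete group $G$, and fix $n\geq1$. The following are equivalent.
\begin{enumerate}
\item $H$ is co-amenable, that is, $G/H$ has a $G$-invariant mean.
\item The restriction $H^n_b(G,B(\cH_G))\to H^n_b(H,B(\cH_G))$ is injective.
\item Every uniformly bounded Hilbert space representation of $G$ which is unitary on $H$ is similar to a unitary representation.
\end{enumerate}
\end{corD}

The proof rests on three earlier ideas. The first is the construction of \cite{Dixmier}, which develops \cite{BF,EM}: two orientations of a graph with small out-degree differ on a sparse set of edges, and matrix weights turn the difference into a bounded operator. We replace edges by $n$-dimensional cubes, and need weights which respect all $n$ directions at once. The second is the convex splitting of group extensions in \cite{MZ}, from which we obtain the cubes. The third is the tree-indexed random walk of Berendschot and Vaes \cite{BV}, which stands in for a free subgroup.

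\section{Stabilised modules}

Scalars are complex, $G$ is a countable discrete group, and $[n]=\{1,\dots,n\}$. An $n$-cochain with values in a Banach $G$-module is a bounded equivariant function on $G^{n+1}$, and $\delta$ is the homogeneous coboundary. The seminorm of a class is the infimum of the supremum norms of its representatives. Our reference for von Neumann algebras is \cite{Takesaki}.

An equivariant conditional expectation $N_2\to N_1$ extends to one from $N_2^s$ to $N_1^s$, by applying it to each matrix entry. Indeed, the norm of a matrix is the supremum of the norms of its finite corners, and $\lambda$ permutes the standard basis of $\cH_G$. Note also that if an amenable group of automorphisms commutes with $G$, then weak-* averaging with an invariant mean is a $G$-equivariant conditional expectation onto its fixed points.

\begin{defn}
A central inclusion $N_1\subseteq\wt N_1$ is \emph{subordinate} to $N\subseteq\wt N$ if there is an equivariant injective $*$-homomorphism $\wt N_1^s\to\wt N^s$, not necessarily unital, which carries $N_1^s$ onto the range of an equivariant contractive projection of $N^s$.
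\end{defn}

This relation is transitive. The induced map $H^n_b(G,N_1^s)\to H^n_b(G,N^s)$ is injective and isometric, and it maps the kernel in Theorem A for the first inclusion into the kernel for the second. So it suffices to prove Theorem A for a subordinate inclusion.

\begin{lemma}\label{perturb}
Let $N\subseteq\wt N$ be a central inclusion and $\cL$ a separable Hilbert space. Let $(w_g)$ be a unitary cocycle in $N\vt B(\cL)$, and give $\wt N\vt B(\cL)$ the action $\alpha'_g=\Ad w_g\circ(\alpha_g\otimes\id)$. Let $N_1\subseteq N\vt B(\cL)$ be an invariant von Neumann subalgebra containing $Z(N)$, and suppose that there are equivariant conditional expectations
\[
N\vt B(\cL)\to N_1,\qquad Z(N_1)\to Z(N).
\]
Let $\wt N_1$ be generated by $N_1$ and $Z(\wt N)$. Then $N_1\subseteq\wt N_1$ is a central inclusion subordinate to $N\subseteq\wt N$. If it is centrally amenable then so is $N\subseteq\wt N$.
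\end{lemma}

\begin{proof}
The centre of $\wt N_1$ contains $Z(N_1)$ and $Z(\wt N)$. So the inclusion is central, and the last assertion follows by composing $Z(\wt N)\subseteq Z(\wt N_1)\to Z(N_1)\to Z(N)$.

Let $\beta=\alpha\otimes\id\otimes\Ad\lambda$, and let $W=\sum_xw_x\otimes e_{x,x}$, where $e_{x,y}$ are the matrix units of $B(\ell^2(G))$. The cocycle identity gives $\beta_g(W)=w_g^*W$, so $\Ad W^*$ conjugates $\alpha'\otimes\Ad\lambda$ to $\beta$. As $\cL\otimes\cH_G\cong\cH_G$, this identifies $(\wt N\vt B(\cL))^s$ with $\wt N^s$ and $(N\vt B(\cL))^s$ with $N^s$. The stabilisation of the first expectation is the required projection.
\end{proof}

We use this to produce invariant traces and measures.

\begin{lemma}\label{reduce}
Every central inclusion which is not centrally amenable has a subordinate one $N\subseteq\wt N$, again not centrally amenable, with the following properties.
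\begin{enumerate}
\item $Z(N)=L^\infty(Y,\nu)$, where $G$ acts on $Y$ preserving the $\sigma$-finite measure $\nu$.
\item $N$ has an equivariant faithful normal semifinite extended centre-valued trace $\Tr$, and a projection $p$ with $\Tr(p)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We make four replacements, renaming the inclusion $N\subseteq\wt N$ after each.

First let $\phi$ be a faithful normal semifinite weight on $N$, with modular group $\sigma$. The continuous core $N_1\subseteq N\vt B(L^2(\R))$ is generated by the functions $\pi(a):s\mapsto\sigma_{-s}(a)$ and the translations $T_t$. Put
\[
c_g(t)=[D(\phi\circ\alpha_g^{-1}):D\phi]_t,\qquad w_g(s)=c_g(-s)^*.
\]
By the chain rule $w$ is a cocycle, and we have $\alpha'_g(\pi(a))=\pi(\alpha_g(a))$ and $\alpha'_g(T_t)=\pi(c_g(t))T_t$. Thus $\alpha'$ restricts to the canonical extension of $\alpha$ to the core, which preserves the canonical trace and commutes with the dual action \cite[\S12]{HS}. The core is the fixed point algebra of the flow $\sigma_t\otimes\Ad T_t^*$. This flow commutes with $\alpha'$, as one sees on the generating subalgebras $N_1$ and $L^\infty(\R)$. Averaging over the flow and over the dual action gives equivariant expectations $N\vt B(L^2(\R))\to N_1\to\pi(N)$. The second maps $Z(N_1)$ to $\pi(Z(N))=Z(N)$. So Lemma \ref{perturb} applies, and we may assume that $N$ has an invariant faithful normal semifinite trace.

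Secondly, tensor $N$ with the hyperfinite $\mathrm{II}_\infty$ factor, with trivial action. Represent this factor so that its commutant is generated by a locally finite group of unitaries. Averaging over that group shows that Lemma \ref{perturb} applies with $w=1$. Now $N$ is of type $\mathrm{II}_\infty$, with an invariant trace $\tau$.

Thirdly, since $G$ is countable, $1$ is a sum of invariant projections $z\in Z(N)$ with $Z(N)z$ $\sigma$-finite. One of the inclusions $Nz\subseteq\wt Nz$ is not centrally amenable, and we pass to it. Then $Z(N)=L^\infty(Y_0,\nu_0)$, where $Y_0$ is its spectrum and $\nu_0$ is a quasi-invariant probability measure.

Finally we take the Maharam extension. Let $w_g\in Z(N)\vt B(L^2(\R))$ be translation by $\log(dg_*\nu_0/d\nu_0)$, and let $N_1=N\vt L^\infty(\R)$. The action $\alpha'$ commutes with conjugation by the characters $s\mapsto e^{its}$ and by the translations. Averaging over these two groups gives the expectations needed in Lemma \ref{perturb}. On $N_1$ the action preserves the trace $\tau\otimes ds$, and on $Y=Y_0\times\R$ it preserves the measure $\nu=\nu_0\otimes e^sds$. The unique extended centre-valued trace with $\nu\circ\Tr=\tau\otimes ds$ is therefore equivariant. Since $N_1$ is of type $\mathrm{II}_\infty$, it contains a projection with $\Tr(p)=1$.
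\end{proof}

\section{Amenable inclusions and invariant states}

In this section $N\subseteq\wt N$ is as in Lemma \ref{reduce}, and we write $Z=Z(N)$ and $\wt Z=Z(\wt N)$.

Let $U\subseteq Y$ have finite positive measure and let $g\in G$. Send $y\in U$ to $gy$ if $gy\in U$. Otherwise send it to $g^{-l}y$, where $l\geq0$ is maximal with $y,g^{-1}y,\dots,g^{-l}y\in U$. Since $\nu(U)<\infty$, the number $l$ is finite almost everywhere, and we obtain a measure-preserving bijection of $U$ modulo null sets. Hence there is a partition $(U_h)_{h\in G}$ of $U$, depending on $g$, such that $(h^{-1}U_h)_{h\in G}$ is also a partition of $U$ and $U\cap gU\subseteq U_g$. It defines an automorphism of $\wt Z1_U$,
\[
g_U(f)=\sum_h1_{U_h}\alpha_h(f).
\]
The next proof is an exhaustion argument in the style of Connes, Feldman and Weiss \cite{CFW}.

\begin{lemma}\label{nostate}
For some $U$ of finite positive measure, no state on $\wt Z1_U$ is invariant under all the automorphisms $g_U$.
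\end{lemma}

\begin{proof}
Suppose that every $U$ admits an invariant state. For a positive normal functional $\phi$ on $\wt Z$, let $\bar\phi\in L^1(Y,\nu)$ be the density of its restriction to $Z$. Fix a finite set $S\subseteq G$ and $\eps>0$, and put
\[
b_U(\phi)=\sum_{g\in S}\|1_{U\cap gU}(g\phi-\phi)\|.
\]
By Day's convexity argument there is a normal state $\phi$ supported on $U$ with $b_U(\phi)<\eps/3$.

Put $\phi_t=1_{\{\bar\phi>t\}}\bar\phi^{-1}\phi$ for $t>0$. If $\psi=g\phi$ then $\psi_t=g\phi_t$, because $\nu$ is invariant. Regard $\phi$ and $\psi$ as integrable functions. Where $\bar\phi\leq\bar\psi\neq0$ we have
\[
\int_0^\infty|\phi_t-\psi_t|\,dt\leq|\phi-\psi|+2(1-\bar\phi/\bar\psi)\psi .
\]
Over a subset $V\subseteq Y$ of this region, the integral of $(1-\bar\phi/\bar\psi)\psi$ is $\int_V(\bar\psi-\bar\phi)\,d\nu\leq\|1_V(\psi-\phi)\|$. Together with the symmetric estimate this gives
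\[
\int_0^\infty b_U(\phi_t)\,dt\leq3b_U(\phi)<\eps\int_0^\infty\nu\{\bar\phi>t\}\,dt .
\]
So every $U$ contains a non-null set $A$ which carries a positive normal functional $\phi_A$ with $\bar\phi_A=1_A$ and $b_U(\phi_A)\leq\eps\nu(A)$.

Apply this repeatedly to what is left of $U$. By transfinite induction we get a countable well-ordered partition $(A_\iota)$ of $U$, with $b_{U(\iota)}(\phi_{A_\iota})\leq\eps\nu(A_\iota)$ for $U(\iota)=\bigcup_{\iota'\geq\iota}A_{\iota'}$. Now let $\phi=\sum_\iota\phi_{A_\iota}$, so that $\bar\phi=1_U$. On $A_\iota\cap gA_\iota$ the functionals $g\phi-\phi$ and $g\phi_{A_\iota}-\phi_{A_\iota}$ agree. For $\iota<\iota'$, let $V$ be $A_\iota\cap gA_{\iota'}$ or $A_{\iota'}\cap gA_\iota$. Then $V\subseteq U(\iota)\cap gU(\iota)$ and
\[
\|1_V(g\phi-\phi)\|\leq2\nu(V)=2\|1_V(g\phi_{A_\iota}-\phi_{A_\iota})\|.
\]
Hence $b_U(\phi)\leq2\eps\nu(U)$.

The formula $\int\theta(f)z\,d\nu=\phi(fz)$, for $z\in Z$, defines a positive $Z$-linear map $\theta:\wt Z\to Z$ with $\theta(1)=1_U$. For $g\in S$ it satisfies
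\[
\|1_{U\cap gU}(\alpha_g\theta\alpha_g^{-1}(f)-\theta(f))\|_{L^1(\nu)}\leq2\eps\nu(U)\|f\|.
\]
Let $U$ increase to $Y$ and $S$ to $G$, with $\eps\nu(U)\to0$. A pointwise weak-* cluster point of the maps $\theta$ is an equivariant conditional expectation $\wt Z\to Z$, which is a contradiction.
\end{proof}

The following lemma records all that we shall use about the inclusion. For a unitary $\gamma$ we write $\gamma\cdot f=\gamma f\gamma^*$.

\begin{lemma}\label{model}
There is a $G$-fixed projection $P\in N\vt B(\ell^2(G))$ with the following property. The corners
\[
M=P(N\vt B(\ell^2(G)))P,\qquad\wt M=P(\wt N\vt B(\ell^2(G)))P
\]
contain $G$-invariant abelian von Neumann algebras $D\subseteq M$ and $\wt D\subseteq\wt M$, with $D\subseteq\wt D$, and both are normalised by a countable group $\Gamma$ of $G$-fixed unitaries of $M$, in such a way that:
\begin{enumerate}
\item there is a conditional expectation $\E:M\to D$ which is equivariant for $G$ and $\Gamma$;
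\item there is a $\Gamma$-equivariant conditional expectation $\wt D\to D$;
\item there is a projection $\chi\in D$ with $\sum_{x\in G}x\chi=1$;
\item $D^G$ has a $\Gamma$-invariant state $\varphi$, whereas $\wt D^G$ has none.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U$ from Lemma \ref{nostate} and put
\[
P=\sum_x\alpha_x(p1_U)\otimes e_{x,x},\quad D=\ell^\infty(G,Z)P,\quad\wt D=\ell^\infty(G,\wt Z)P,\quad\chi=p1_U\otimes e_{1,1}.
\]
Then (3) holds. The projection $p$ has central support $1$ in $N$, hence in $\wt N$. So an element of $\wt D$ is the same as a bounded family $f_x\in\wt Z1_{xU}$, and $f\mapsto f_1$ identifies $\wt D^G$ with $\wt Z1_U$ and $D^G$ with $Z1_U$. Define $\E(T)_x=\Tr(T_{x,x})$. This is a $G$-equivariant conditional expectation.

Since $\Tr(\alpha_h(p))=1$, there are $v_h\in N$ with $v_hv_h^*=p$ and $v_h^*v_h=\alpha_h(p)$. For $g\in G$, with its partition $(U_h)$, put
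\[
u_g=\sum_{x,h}\alpha_x(1_{U_h}v_h)\otimes e_{x,xh}.
\]
The summands are partial isometries. Their range projections are orthogonal with sum $P$, and so are their source projections. Hence $u_g$ is a $G$-fixed unitary of $M$. For $f\in\wt D$ and $T\in M$ we have
\[
(u_g\cdot f)_x=\sum_h1_{xU_h}f_{xh},\qquad\Tr((u_gTu_g^*)_{x,x})=\sum_h1_{xU_h}\Tr(T_{xh,xh}).
\]
Let $\Gamma$ be generated by the $u_g$. The two formulas show that $\Gamma$ normalises $D$ and $\wt D$, and they prove (1). As $Z$ is injective there is a conditional expectation $\wt Z\to Z$. Applying it to each $f_x$ gives (2), by the first formula. Finally $u_g$ acts on $\wt D^G$ as $g_U$. So (4) holds, with $\varphi$ given by $\nu/\nu(U)$.
\end{proof}

\section{Cubes and orientations}

Fix $n\geq1$ and $d\geq2$. Let $Q_0$ be the free group on $t_1,\dots,t_d$, let $Q=Q_0^n$, and let
\[
q=(q_1,\dots,q_n):F\to Q
\]
be a surjection from the free group $F$ on a set $\mathsf A$ of $nd$ generators. For $i\in[d]^n$ and $J\subseteq[n]$, let $t(i,J)\in Q$ have $j$th coordinate $t_{i_j}$ if $j\in J$, and $1$ otherwise.

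\begin{defn}
An \emph{$i$-cube} is a map $c$ from the subsets of $[n]$ to $F$ with $c(\emptyset)=1$ and $q(c(J))=t(i,J)$. Consider a family $(c_i)_{i\in[d]^n}$ in which $c_i$ is an $i$-cube. It is a \emph{forward star} if, for each $J$, the element $c_i(J)$ depends only on $i|_J$. It is a \emph{backward star} if, for each $J$, the element $c_i([n])^{-1}c_i(J)$ depends only on $i|_{J^c}$.
\end{defn}

\begin{lemma}\label{stars}
There are a non-empty finite set $\Omega$, forward stars $c^{y,+}$ and backward stars $c^{y,-}$ indexed by $y\in\Omega$, and permutations $\theta_i$ of $\Omega$, such that for each $i$ we have $c_i^{y,+}=c_i^{\theta_iy,-}$ for all but at most $|\Omega|/d$ values of $y$.
\end{lemma}

\begin{proof}
By the splitting theorem of Monod and Zhou \cite[Theorem 2.1]{MZ}, there are means $\mu_r$ on the fibres $q^{-1}(r)$, for $r\in Q$, such that
\[
\int\Big(\int f(vw)\,d\mu_{r'}(w)\Big)d\mu_r(v)=\int f\,d\mu_{rr'}\qquad(f\in\ell^\infty(F)).
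\]
To a sequence $r_0,\dots,r_k$ in $Q$ associate the mean
\[
f\mapsto\int\cdots\int f(1,v_1,v_1v_2,\dots,v_1\cdots v_k)\,d\mu_{r_{k-1}^{-1}r_k}(v_k)\cdots d\mu_{r_0^{-1}r_1}(v_1).
\]
It lives on the tuples $(w(r_0),\dots,w(r_k))$ in $F$, modulo left translation, which satisfy $q(w(r_a)^{-1}w(r_b))=r_a^{-1}r_b$. Left translation of the sequence does not change the mean. By the identity above, forgetting an entry gives the mean of the shorter sequence.

Fix a linear order on the subsets $J$ of $[n]$. List the distinct elements $t(i,J)$ so that $J$ is non-decreasing. The associated mean gives a mean on forward stars, by $c_i(J)=w(1)^{-1}w(t(i,J))$. List the distinct elements $t(i,J^c)^{-1}$, again with $J$ non-decreasing. This gives a mean on backward stars, by
\[
c_i(J)=w(t(i,[n])^{-1})^{-1}\,w(t(i,J^c)^{-1}).
\]
For fixed $i$ the sequences $(t(i,J))_J$ and $(t(i,J^c)^{-1})_J$ differ by a left translation. So the two means have the same image on $i$-cubes.

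Approximate both means weak-* by finitely supported probability measures. For each $i$, the difference of their images on $i$-cubes tends weakly to zero in $\ell^1$. By Mazur's theorem there are finitely supported probability measures on forward and on backward stars for which all $d^n$ differences have norm less than $1/d$. We may take the weights to be rational, with common denominator $|\Omega|$. List the stars with multiplicity, and for each $i$ match as many equal cubes as possible.
\end{proof}

Consider now a finite set $\sE$ with two bijections onto $R\times[d]^n\times[m]$, called \emph{row coordinates} and \emph{column coordinates}. A \emph{row line} in direction $j$ is a set of $dm$ elements obtained, in row coordinates, by fixing $r\in R$ and all $i_k$ with $k\neq j$. \emph{Column lines} are defined in the same way from column coordinates. Suppose that a group $\Gamma$ acts on an abelian von Neumann algebra $\cA$, and that elements $\gamma_e\in\Gamma$ are given for $e\in\sE$. For $f\in\cA^\sE$ we put
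\[
\|f\|_j^{\rm row}=\max_L\Big\|\frac1{dm}\sum_{e\in L}|f_e|\Big\|,\qquad
\|f\|_j^{\rm col}=\max_{L'}\Big\|\frac1{dm}\sum_{e\in L'}\gamma_e^{-1}\cdot|f_e|\Big\|,
\]
where $L$ and $L'$ run over the row and column lines in direction $j$.

\begin{defn}
A \emph{$j$-orientation} is an element $o\in\cA^\sE$ with $0\leq o\leq1$, $\|o\|_j^{\rm row}\leq1/d$ and $\|1-o\|_j^{\rm col}\leq1/d$.
\end{defn}

\begin{lemma}\label{cubes}
Let a countable group $\Gamma$ act on an abelian von Neumann algebra $\cA$ with no invariant state. There are a set $\sE$ as above, a subset $\sE_0$ with $|\sE_0|\leq|\sE|/d$, and elements $\gamma_e(J)\in\Gamma$ for $e\in\sE$ and $J\subseteq[n]$, such that the following hold with $\gamma_e=\gamma_e([n])$.
\begin{enumerate}
\item If $j\notin J$, then $\gamma_e(J)$ is constant on every row line in direction $j$.
\item If $j\in J$, then $\gamma_e^{-1}\gamma_e(J)$ is constant on $L'\setminus\sE_0$ for every column line $L'$ in direction $j$.
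\item For every $j$ there is a $j$-orientation in $\cA^\sE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cA$ as a product of invariant algebras $L^\infty(W,\eta)$, with $\eta$ a quasi-invariant probability measure and $(\gamma\cdot f)(\sigma)=f(\sigma\gamma)$. The direct sum of the Koopman representations has no almost invariant vectors, since these would give an invariant state. So the average of this representation over some finite subset of $\Gamma$ has norm less than $1$. Taking a power, we get a finite multiset $S$ in $\Gamma$ whose average has norm $\rho<1/(2nd)$. From now on we work on each $W$ separately; the combinatorial data will not depend on $W$.

Following \cite{BV}, let $B=S^{F\times\mathsf A}$, with the uniform product measure and the action $(bw)(v,a)=b(wv,a)$. Define $z:B\times F\to\Gamma$ by
\[
z(b,a)=b(1,a)\quad(a\in\mathsf A),\qquad z(b,vw)=z(b,v)z(bv,w).
\]
Then $z(b,w)$ depends on finitely many coordinates of $b$. It is a product of $|w|$ independent factors, each uniform on $S$ or on $S^{-1}$. The group $F$ acts on $W\times B$ by $(\sigma,b)w=(\sigma z(b,w),bw)$. Its Radon--Nikodym derivatives $r_w$ satisfy $r_{vw}(\xi)=r_v(\xi)r_w(\xi v)$. The integral of $\sqrt{r_w}$ is the expected Koopman coefficient of $z(b,w)$ at the vector $1$, so it is at most $\rho^{|w|}$. Since $\sum_w\rho^{|w|}<\infty$, we have $\sum_wr_w<\infty$ almost everywhere. The function $h=1/\sum_wr_w$ then satisfies $\sum_vh(\xi v)=1$.

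For $a\in[d]$ let $\Theta_a^\pm\subseteq Q_0$ be the set of reduced words beginning with $t_a^{\pm1}$, and put
\[
O^\pm_{j,a}(\xi)=\sum_{v:\,q_j(v)\in\Theta_a^\pm}h(\xi v).
\]
The sets $\Theta_a^\pm$ are pairwise disjoint and $Q_0=\Theta_a^+\sqcup t_a\Theta_a^-$. Therefore
\begin{equation}\label{paradox}
\sum_aO^\pm_{j,a}\leq1,\qquad O^+_{j,a}(\xi)+O^-_{j,a}(\xi w)=1\quad\text{if }q_j(w)=t_a .
\end{equation}

Take the stars of Lemma \ref{stars}, and write $w_{y,i}=c_i^{y,+}([n])$. Choose a finite set $\Delta\subseteq F\times\mathsf A$ such that $b|_\Delta$ determines $z(b,w)$ whenever $w$ is one of the elements $c_i^{y,+}(J)$ or $c_i^{y,-}([n])^{-1}c_i^{y,-}(J)$. Let $\Delta'$ be a finite set containing $\Delta$ and all the sets $w_{y,i}\Delta$. Put
\[
\sE=\Omega\times[d]^n\times S^{\Delta'},\qquad R=\Omega\times S^\Delta,\qquad m=|S|^{|\Delta'|-|\Delta|}.
\]
The two maps to $R\times[d]^n$ which send $e=(y,i,b|_{\Delta'})$ to
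\[
\big((y,b|_\Delta),i\big)\qquad\text{and}\qquad\big((\theta_iy,(bw_{y,i})|_\Delta),i\big)
\]
have all fibres of size $m$. Numbering the fibres gives the row and column coordinates. Put $\gamma_e(J)=z(b,c_i^{y,+}(J))$, and let $\sE_0$ be the set of $e$ for which $c_i^{y,+}\neq c_i^{\theta_iy,-}$. Then (1) follows from the definition of a forward star. Likewise (2) follows from that of a backward star, because
\[
\gamma_e^{-1}\gamma_e(J)=z\big(bw_{y,i},\,w_{y,i}^{-1}c_i^{y,+}(J)\big).
\]

For (3), let $o_e(\sigma)$ be the average of $O^+_{j,i_j}(\sigma,b)$ over all $b$ with the prescribed restriction to $\Delta'$. The average of $o_e(\sigma)$ over a row line in direction $j$ is the average of $\frac1d\sum_aO^+_{j,a}(\sigma,b)$ over all $b$ with a prescribed restriction to $\Delta$. By \eqref{paradox} it is at most $1/d$. Again by \eqref{paradox}, $1-o_e(\sigma\gamma_e^{-1})$ is the average of $O^-_{j,i_j}(\sigma,bw_{y,i})$ over the same $b$ as in the definition of $o_e$. Its average over a column line in direction $j$ is therefore the average of $\frac1d\sum_aO^-_{j,a}(\sigma,b')$ over all $b'$ with a prescribed restriction to $\Delta$. This too is at most $1/d$.
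\end{proof}

\section{Matrix weights on cubes}

We need isometries whose ranges lie in a small space but behave as if they were orthogonal on every sparse subfamily. In \cite{Dixmier} this role is played by random unit vectors. In order to take tensor products we use a version with matrix coefficients.

\begin{lemma}\label{onestep}
Let $A$ be a finite set with at least two elements, and let $h,k\geq1$. There are a non-zero finite-dimensional Hilbert space $\cF$ and isometries $V_a:\cF\to\C^k\otimes\cF$, for $a\in A$, such that for all positive $T_a\in M_h(\C)$
\[
\Big\|\sum_aT_a\otimes V_aV_a^*\Big\|\leq3\max_a\|T_a\|+\frac3k\Big\|\sum_aT_a\Big\|.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be a unitary representation of the free group on generators $g_{a,l}$, where $a\in A$ and $l\in[k]$. Let $V_a$ be the column with entries $k^{-1/2}\pi(g_{a,l})$.

First let $\pi$ be the regular representation. We use the splitting of Haagerup and Pisier \cite{HP}. Let $P^\pm_{a,l}$ be the projection onto the reduced words beginning with $g_{a,l}^{\pm1}$. Then $\pi(g_{a,l})=P^+_{a,l}\pi(g_{a,l})+\pi(g_{a,l})P^-_{a,l}$. Accordingly $V_a=V_a'+V_a''$, where the $V_a'$ are contractions with pairwise orthogonal ranges and $\|V_a''\|^2\leq1/k$. As $V_aV_a^*\leq2V_a'(V_a')^*+2/k$, the inequality holds with $2$ in place of $3$.

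By Haagerup and Thorbj\o rnsen \cite[\S8]{HT}, there is a sequence of finite-dimensional unitary representations $\pi_r$ in which the norm of each element of the group algebra converges to its reduced norm. They define a $*$-homomorphism from the reduced $C^*$-algebra to the product of the matrix algebras modulo their direct sum. This map is completely contractive. So, for fixed $(T_a)$, the upper limit of the left-hand side along $\pi_r$ is at most its value for the regular representation. The left-hand side is Lipschitz in $(T_a)$, uniformly in $r$, and the positive tuples with $\max\|T_a\|=1$ form a compact set. Hence any large $r$ will do.
\end{proof}

From now on $K\geq2$ is an integer, $d=K^n$ and $k=K^{n-1}$. A line in $[d]^n\times[m]$ is obtained by fixing all but one of the coordinates of $i\in[d]^n$.

\begin{lemma}\label{frames}
There are non-zero finite-dimensional Hilbert spaces $\cF_0,\cF_1$ and isometries $V_{i,l}:\cF_0\to\cF_1$, for $(i,l)\in[d]^n\times[m]$, with the following properties.
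\begin{enumerate}
\item The ranges of the isometries on a line span a space of dimension at most $km\dim\cF_0$.
\item If $f:[d]^n\times[m]\to[0,1]$ has average at most $2/d$ on every line, then
\[
\Big\|\sum_{i,l}f(i,l)V_{i,l}V_{i,l}^*\Big\|\leq7\cdot6^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{onestep} $n$ times with $A=[d]$, and then once with $A=[d]^n\times[m]$ and with $m$ in place of $k$. Each time let $h$ be the dimension of the tensor product of the target spaces already chosen. Put
\[
V_{i,l}=V^{(1)}_{i_1}\otimes\dots\otimes V^{(n)}_{i_n}\otimes V^{(n+1)}_{(i,l)}.
\]
Along a line in direction $j$ only the factors $j$ and $n+1$ vary, which proves (1).

Let $P_i$ be the range projection of the product of the first $n$ factors. For $g:[d]^n\to[0,\infty)$, removing these factors one at a time from the right by Lemma \ref{onestep} gives
\[
\Big\|\sum_ig(i)P_i\Big\|\leq3^n\sum_{J\subseteq[n]}k^{-|J|}\max_{i|_{J^c}}\sum_{i|_J}g(i).
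\]
Take $g(i)=\frac1m\sum_lf(i,l)$. The term for $J=\emptyset$ is at most $1$. For $J\neq\emptyset$ the innermost sum is at most $2d^{|J|-1}\leq2k^{|J|}$. So the norm is at most $2\cdot6^n$. Lemma \ref{onestep} for the last factor, with $T_{(i,l)}=f(i,l)P_i$, now bounds the norm in (2) by $3+6\cdot6^n\leq7\cdot6^n$.
\end{proof}

We return to the algebras of Lemma \ref{model}, and fix the data given by Lemma \ref{cubes} for $\cA=\wt D^G$ and $d=K^n$. The row and column seminorms make sense on all of $\wt D^\sE$. They are $G$-invariant, since the actions of $G$ and $\Gamma$ commute.

\begin{lemma}\label{transfer}
There are a finite-dimensional Hilbert space $\cL_K$, with trivial action, and bounded $G$-equivariant linear maps
\[
\Phi:\wt D^\sE\to\wt M\otimes B(\cL_K),\qquad\Psi:M\otimes B(\cL_K)\to D^\sE
\]
with the following properties.
\begin{enumerate}
\item If $f\in D^\sE$, then $\Phi(f)\in M\otimes B(\cL_K)$ and $\Psi\Phi(f)=f$.
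\item If $\|f\|_\infty\leq1$ and $\|f\|_j^{\rm row},\|f\|_j^{\rm col}\leq2/d$ for all $j$, then $\|\Phi(f)\|\leq7\cdot6^n$.
\item $\|\Psi(T)\|_\infty\leq\|T\|$, and $\|\Psi(T)\|_j^{\rm row},\|\Psi(T)\|_j^{\rm col}\leq K^{-1/2}\|T\|$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cF=\cF_0\otimes\ell^2(\sE)$ and $\cL_K=\ell^2(R)\otimes\cF_1\otimes\ell^2(\sE)$. Let $(s_e)_{e\in\sE}$ be the distinct powers of a cyclic shift of $\ell^2(\sE)$. If $e$ has row coordinates $(r,i,l)$ and column coordinates $(r',i',l')$, define isometries $\cF\to\cL_K$ by
\[
A_e=1_{\{r\}}\otimes V_{i,l}\otimes s_e,\qquad B_e=1_{\{r'\}}\otimes V_{i',l'}\otimes1.
\]
Let $X_e=\gamma_e\otimes A_eB_e^*$, which is fixed by $G$. Let $\E'=\E\otimes\tr/\dim\cF$, where $\tr$ is the unnormalised trace. Define
\[
\Phi(f)=\sum_ef_eX_e,\qquad\Psi(T)_e=\E'(TX_e^*).
\]
The $s_e$ are orthogonal for the trace. So $\E'(X_eX_{e'}^*)$ and $\E'(X_{e'}^*X_e)$ are $1$ if $e=e'$, and $0$ otherwise. This proves (1).

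Factoring $\Phi(f)$ as a row times a column, with $|f_e|^{1/2}$ in each, gives
\[
\|\Phi(f)\|^2\leq\Big\|\sum_e|f_e|\otimes A_eA_e^*\Big\|\,\Big\|\sum_e(\gamma_e^{-1}\cdot|f_e|)\otimes B_eB_e^*\Big\|.
\]
Both sums are block diagonal over $R$, with coefficients in the abelian algebra $\wt D$. Evaluating at its characters and applying Lemma \ref{frames}(2) proves (2).

The element $\Psi(T)_e$ is the image of $(1\otimes A_e^*)T(\gamma_e^*\otimes B_e)$ under $\E$ tensored with the normalised trace of $B(\cF)$. So its norm is at most $\|T\|$. Let $L$ be a row line, and let $\Pi$ be the projection onto the span of the ranges of the $A_e$ with $e\in L$. Then $\E'(\Pi)\leq km$ by Lemma \ref{frames}(1), and $\Psi(T)_e=\E'(\Pi TX_e^*)$ for $e\in L$. Expanding $\E'(T_0T_0^*)\geq0$ for $T_0=\Pi T-\sum_{e\in L}\Psi(T)_eX_e$ gives Bessel's inequality
\[
\sum_{e\in L}|\Psi(T)_e|^2\leq\E'(\Pi TT^*\Pi)\leq km\|T\|^2.
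\]
Since $|L|=dm$ and $k/d=1/K$, the row estimate follows by Cauchy--Schwarz. As $\E$ is $\Gamma$-equivariant, we have $\gamma_e^{-1}\cdot\Psi(T)_e=\E'(X_e^*T)$. The column estimate thus follows in the same way. One takes $\Pi$ to be the projection onto the span of the ranges of the $B_e$ on a column line $L'$, and expands $\E'(T_0^*T_0)\geq0$ for $T_0=T\Pi-\sum_{e\in L'}X_e\E'(X_e^*T)$.
\end{proof}

\section{Amenable actions and bounded cohomology}

We keep the notation of Lemma \ref{transfer}. To evaluate cochains on cubes we use the projection $\chi$ as a fundamental domain, as in the measurable induction of Monod and Shalom \cite{MS}. For a cochain $\psi:G^{t+1}\to D^\sE$ and subsets $J_0,\dots,J_t$ of $[n]$, define an element of $(D^G)^\sE$ by
\[
\psi[J_0,\dots,J_t]_e=\sum_{x_0,\dots,x_t\in G}\psi(x_0,\dots,x_t)_e\prod_{s=0}^t\gamma_e(J_s)\cdot(x_s\chi).
\]
For each $s$ the projections $\gamma_e(J_s)\cdot(x\chi)$, $x\in G$, form a partition of unity. So this operation respects products and absolute values, and a variable on which $\psi$ does not depend may be omitted. In particular it takes $\delta\psi$ to the alternating sum over faces. For $f\in(D^G)^\sE$ put
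\[
\Av f=\frac1{|\sE|}\sum_e\varphi(f_e).
\]

\begin{lemma}\label{faces}
Let $\psi$ be a cochain as above with $\|\psi\|_\infty\leq1$.
\begin{enumerate}
\item If no $J_s$ contains $j$, and $\|\psi(\mathbf x)\|_j^{\rm row}\leq\eps$ for all $\mathbf x$, then $\Av|\psi[J_0,\dots,J_t]|\leq\eps$.
\item If every $J_s$ contains $j$, and $\|\psi(\mathbf x)\|_j^{\rm col}\leq\eps$ for all $\mathbf x$, then $\Av|\psi[J_0,\dots,J_t]|\leq\eps+1/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the partition of unity is constant along each row line in direction $j$, by Lemma \ref{cubes}(1). So the average of $|\psi[J_0,\dots,J_t]_e|$ along such a line is at most $\eps$. In case (2), apply $\gamma_e^{-1}$ to the $e$th coordinate. This does not change $\Av$, since $\varphi$ is $\Gamma$-invariant. By Lemma \ref{cubes}(2), the same argument on column lines bounds the contribution of $\sE\setminus\sE_0$ by $\eps$. The contribution of $\sE_0$ is at most $1/d$.
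\end{proof}

For a permutation $\pi$ of $[n]$ write $J^\pi_s=\{\pi(1),\dots,\pi(s)\}$. Define a functional of norm at most $n!$ on $n$-cochains with values in $D^\sE$ by
\[
\Lambda(\psi)=\sum_\pi\sgn(\pi)\Av\psi[J^\pi_0,\dots,J^\pi_n].
\]

\begin{lemma}\label{pairing}
\begin{enumerate}
\item If $\beta$ is an $(n-1)$-cochain with values in $M\otimes B(\cL_K)$, then $|\Lambda(\Psi\delta\beta)|\leq3\,n!\,K^{-1/2}\|\beta\|$.
\item If $o_j\in D^\sE$ is a $j$-orientation for each $j$, and
\[
\kappa(x_0,\dots,x_n)=\prod_{j=1}^n(x_jo_j-x_{j-1}o_j),
\]
then $|\Lambda(\kappa)-1|\leq4n\,n!/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), assume that $\|\beta\|=1$ and expand $\delta(\Psi\beta)$. For $0<s<n$, the face omitting $J_s^\pi$ cancels against the corresponding face for $\pi\circ(s\ \ s{+}1)$. In the face omitting $J_0^\pi$, every set contains $\pi(1)$. In the face omitting $J_n^\pi$, no set contains $\pi(n)$. By Lemmas \ref{transfer}(3) and \ref{faces}, the total is at most $n!(2K^{-1/2}+1/d)$.

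For (2), let $f_j(J)$ be the evaluation at $[J]$ of the $0$-cochain $x\mapsto xo_j$. Then $0\leq f_j(J)\leq1$ and
\[
\kappa[J_0,\dots,J_n]=\prod_j\big(f_j(J_j)-f_j(J_{j-1})\big).
\]
Lemma \ref{faces}, applied to $x\mapsto xo_j$ if $j\notin J$ and to $x\mapsto1-xo_j$ if $j\in J$, gives $\Av|f_j(J)-1_J(j)|\leq2/d$. So replacing every $f_j(J)$ by the number $1_J(j)$ changes $\Lambda(\kappa)$ by at most $4n\,n!/d$. After the replacement, the $j$th factor for $\pi$ is $1$ if $\pi(j)=j$ and $0$ otherwise. Only the identity permutation contributes, and it contributes $1$.
\end{proof}

We can now prove the main theorems. Sequences in $\ell^\infty$ are indexed by $K\geq2$.

\begin{thmA}
Let $G$ be a countable discrete group and let $N\subseteq\wt N$ be a central inclusion which is not centrally amenable. For every $n\geq1$ there is a linear map $a\mapsto[\omega_a]$ from $\ell^\infty$ to the kernel of $H^n_b(G,N^s)\to H^n_b(G,\wt N^s)$ such that
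\[
\frac1{n!}\limsup_K|a_K|\leq\|[\omega_a]\|\leq7\cdot6^n\limsup_K|a_K|.
\]
The kernel also contains a non-zero class of seminorm zero.
\end{thmA}

\begin{proof}
We may assume that the inclusion is as in Lemma \ref{reduce}. The algebras $M\vt B(\ell^2)$ and $\wt M\vt B(\ell^2)$ are the corners of $N^s$ and $\wt N^s$ cut out by the fixed projection $P\otimes1$. So it suffices to prove the assertion with these coefficients.

Fix $K$. Lemma \ref{cubes} provides $j$-orientations $\tilde o_j\in(\wt D^G)^\sE$. Applying the expectation of Lemma \ref{model}(2) gives $j$-orientations $o_j\in D^\sE$, which need not be $G$-fixed. All their translates $xo_j$ are again $j$-orientations. The difference of two $j$-orientations has norm at most $1$, and both its seminorms in direction $j$ are at most $2/d$. Hence a product of $n$ such differences, one for each $j$, satisfies the hypothesis of Lemma \ref{transfer}(2). This applies to the values of the cochain $\kappa$ in Lemma \ref{pairing}, and to those of
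\[
\zeta(x_1,\dots,x_n)=(x_1o_1-\tilde o_1)\prod_{j=2}^n(x_jo_j-x_{j-1}o_j).
\]
The function $\zeta$ is equivariant because $\tilde o_1$ is $G$-fixed. It is the cup product of a $0$-cochain with $n-1$ cocycles, and $\delta\zeta=\kappa$. Put $\omega_K=\Phi\kappa$ and $\zeta_K=\Phi\zeta$. Then $\omega_K$ is a cocycle with values in $M\otimes B(\cL_K)$, and
\[
\omega_K=\delta\zeta_K,\qquad\|\omega_K\|\leq7\cdot6^n,\qquad\|\zeta_K\|\leq7\cdot6^n.
\]
Omitting $\tilde o_1$ from $\zeta$ shows that $\omega_K$ also has a bounded primitive with values in $M\otimes B(\cL_K)$, although its norm may depend on $K$.

Identify $\bigoplus_K\cL_K$ with $\ell^2$, and for $a\in\ell^\infty$ put $\omega_a=\bigoplus_Ka_K\omega_K$. This cocycle takes values in $M\vt B(\ell^2)$. It is the coboundary of the bounded cochain $\bigoplus_Ka_K\zeta_K$, which takes values in $\wt M\vt B(\ell^2)$. So its class lies in the kernel. Deleting finitely many summands does not change the class, which gives the upper bound.

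Let $\beta$ be any $(n-1)$-cochain with values in $M\vt B(\ell^2)$. Compress $\omega_a-\delta\beta$ to $\cL_K$, and apply $\Psi$ and then $\Lambda$. Lemmas \ref{transfer} and \ref{pairing} give
\[
|a_K|\Big(1-\frac{4n\,n!}{K^n}\Big)\leq n!\,\|\omega_a-\delta\beta\|+3\,n!\,K^{-1/2}\|\beta\|.
\]
Letting $K\to\infty$ gives the lower bound. For $a_K=K^{-1/4}$ the same inequality rules out $\omega_a=\delta\beta$, while $\|[\omega_a]\|=0$ by the upper bound.
\end{proof}

\begin{thmB}
Let a countable discrete group $G$ act on a von Neumann algebra $N$, and fix $n\geq1$. The following are equivalent.
\begin{enumerate}
\item The action is amenable.
\item $H^n_b(G,N^s)=0$.
\item The seminorm of $H^n_b(G,N^s)$ is identically zero.
\item The seminorm of $H^n_b(G,N^s)$ is a norm.
\end{enumerate}
In particular, an action on a compact Hausdorff space $X$ is topologically amenable if and only if $H^n_b(G,C(X,\cK(\cH_G))^{**})=0$.
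\end{thmB}

\begin{proof}
Let $\wt N=\ell^\infty(G,N)$, so that $\wt N^s=\ell^\infty(G,N^s)$. This module has no bounded cohomology in positive degrees, since $(s\psi)(\mathbf x)(h)=\psi(h,\mathbf x)(h)$ is a contracting homotopy. If (1) holds then $N^s$ is an equivariant retract of $\wt N^s$, and (2) follows. Clearly (2) implies (3) and (4). By Theorem A, each of (3) and (4) gives an equivariant conditional expectation $\ell^\infty(G,Z(N))\to Z(N)$. Thus the action on the centre is amenable, and (1) follows by \cite{AD1,AD2}. For the last assertion take $N=C(X)^{**}$, for which $N^s=C(X,\cK(\cH_G))^{**}$.
\end{proof}

\begin{proof}[Proof of Corollary C]
The group is exact if and only if its action on $\beta G$ is amenable \cite{Ozawa}. The dual of $\ell^\infty(G,\cK(\ell^2))$ is an $\ell^1$-geometric $G$-$C(\beta G)$-module, so exactness implies vanishing by \cite[Theorem B]{BNNW}.

Conversely, identify $\ell^2$ with $\cH_G$. Replacing $f(x)$ by $\lambda_xf(x)\lambda_x^*$ turns the translation action on $\ell^\infty(G,\cK(\cH_G))$ into the diagonal action. The subalgebra $C(\beta G,\cK(\cH_G))$ is invariant under the diagonal action. It is hereditary, being the closed union of the corners given by constant projections of finite rank. Its bidual is therefore an invariant corner of $\ell^\infty(G,\cK(\cH_G))^{**}$. So the vanishing passes to it, and Theorem B applies.
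\end{proof}

\begin{proof}[Proof of Corollary D]
That (1) implies (2) is known \cite{MP}. Suppose that (1) holds and that $\pi$ is as in (3). Then $g\mapsto\pi(g)\pi(g)^*$ is a function on $G/H$. Its mean $C$ is positive and invertible, and $C^{-1/2}\pi(\cdot)C^{1/2}$ is unitary.

Suppose that (1) fails. Then Theorem A applies to $\C\subseteq\ell^\infty(G/H)$. Evaluation at the coset $H$ shows that the classes it provides restrict to zero on $H$, so (2) fails. In degree one, after subtracting a coboundary, we obtain a bounded function $b:G\to B(\cH_G)$ with $b_{gh}=b_g+g\cdot b_h$ which vanishes on $H$ and is not of the form $g\cdot T-T$. The representation
\[
\pi(g)=\begin{pmatrix}\lambda_g&b_g\lambda_g\\0&\lambda_g\end{pmatrix}
\]
is uniformly bounded, and unitary on $H$. If it were similar to a unitary representation, there would be a positive invertible $C$ with $\pi(g)^*C\pi(g)=C$ for all $g$. The first row of this equation gives $g\cdot C_{11}=C_{11}$ and $C_{11}b_g+C_{12}=g\cdot C_{12}$. Then $b_g=g\cdot T-T$ for $T=C_{11}^{-1}C_{12}$, a contradiction. So (3) fails.
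\end{proof}

In degree one the infinite multiplicity in $\cH_G$ can be removed. For this, and nowhere else, we use the theorem of \cite{Kadison} that every von Neumann algebra $\mathcal R$ is hyperreflexive. That is, $\dist(T,\mathcal R)$ is bounded by a constant times the supremum of $\|[y,T]\|$ over the unit ball of $\mathcal R'$.

\begin{prop}\label{multone}
An action of $G$ on $N$ is amenable if and only if $H^1_b(G,N\vt B(\ell^2(G)))=0$.
\end{prop}

\begin{proof}
The module is an invariant corner of $N^s$, which gives one implication. Conversely, suppose that the cohomology group vanishes. Let $\mathcal R$ be the fixed point algebra of $N\vt B(\ell^2(G))$, acting on $\cH=L^2(N)\otimes\ell^2(G)$. By the open mapping theorem there is a constant $C$ with $\dist(T,\mathcal R)\leq C\|\delta T\|$ for all $T\in N\vt B(\ell^2(G))$.

The commutant $\mathcal R'=N'\rtimes G$ is in standard form on $\cH$, so all its normal states are vector states. Hence every unit vector of $\cH\otimes\ell^2$ has the form $v\xi$, where $\xi\in\cH$ is a unit vector and $v:\cH\to\cH\otimes\ell^2$ is a partial isometry with entries in $\mathcal R$. For two such partial isometries $v,w$, for $T\in N^s$ and for a contraction $y\in\mathcal R'$, we have
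\[
\|w^*[y\otimes1,T]v\|=\|[y,w^*Tv]\|\leq2C\|\delta T\|.
\]
Thus $\|[y\otimes1,T]\|\leq2C\|\delta T\|$. By hyperreflexivity, the distance from $T$ to $\mathcal R\vt B(\ell^2)=(N^s)^G$ is bounded by a constant times $\|\delta T\|$. So $\delta$ has closed range on $N^s$, which is condition (4) of Theorem B for $n=1$.
\end{proof}

We do not know whether Proposition \ref{multone} holds in higher degrees.

\end{document}
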